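# Where Weak Bisimilarity Is a Congruence in the Synchronous π-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine for which selections of restriction, replication, matching and guarded choice weak bisimilarity is a congruence in the π-calculus with output prefix. It is not a congruence in the finite sum-free calculus, which settles a problem left open by Hirschkoff and Pous. Nor is it one in the sum-free calculus with replication and without restriction. Both failures hold for every equivalence from divergence-preserving branching bisimilarity to weak trace equivalence. On the positive side, we identify two maximal subcalculi, both with choice and silent prefixes, in which weak bisimilarity is a congruence and coincides with its ground variant.

## Introduction

This paper is about the congruence problem for weak bisimilarity in π-calculi that have the full output prefix. An input may identify two names and so create a communication. Bisimilarity is therefore a congruence only if it is closed under substitution. When it is, processes can be compared by a *ground* bisimulation, which tests each input with one fresh name, and the resulting equalities can be used in any context.

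Closure under substitution holds in the asynchronous calculus without matching [1, 13]. With the output prefix, Boreale and Sangiorgi [2] showed that it fails even without sum and matching; their counterexample combines restriction with replication. Hirschkoff and Pous then obtained two positive results for *strong* bisimilarity in sum-free calculi. The first concerns the finite calculus with restriction [6]. The second concerns the restriction-free calculus with top-level replication [7].

The weak case, which is the one needed in most applications, is raised as future work in [6]. Weak bisimilarity without restriction has since been compared with other bisimilarities [14], and unique decomposition has been established for it [8, 9]. To our knowledge, the congruence question has remained open.

We answer it for all combinations of the usual operators. Weak bisimilarity is a congruence **if and only if** all of the following hold (Theorem 5.6):

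- there is no restriction, no replication and no matching;
- inputs and outputs cannot be summed together;
- at least one of the two kinds of visible prefix cannot be summed with $\tau$.

In particular, neither of the two theorems of Hirschkoff and Pous carries over to weak bisimilarity. Choosing another way to abstract from silent steps does not help. Restriction alone, and replication alone, break congruence for every equivalence between divergence-preserving branching bisimilarity and weak trace equivalence (Theorem 2.4). The failure is also unbounded: in the finite sum-free calculus, the set of substitutions that preserve a weak bisimilarity can be any prescribed family of identifications of free names (Theorem 3.3).

The counterexamples turn on one question: when an input and an output can be performed in either order, does the equivalence determine the result of performing them *together*? For strong bisimilarity on finite sum-free processes it does, because the configurations that [6] calls mutual desynchronisations do not exist. With restriction, we build such a configuration from disjunctive causality. With replication, we use silent cycles that erase the difference between two processes once either action has been performed, but not once both have been.

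For the positive result, we show that a process splits, uniquely up to weak bisimilarity, into two parallel parts. One part offers the inputs and the other offers the outputs.

**Paper outline.** Section 1 defines the calculi. Section 2 gives the counterexamples, and Section 3 shows that substitutions can have an arbitrary effect. Section 4 proves the decomposition property that we need. Section 5 establishes congruence and completes the classification.

## 1. Processes and Weak Bisimilarity

Over an infinite set of names, prefixes and processes are given by

$$\pi ::= a(x) \mid \bar a b \mid \tau, \qquad P ::= \mathbf 0 \;\Big|\; \sum_{i\in I}\pi_i.P_i \;\Big|\; P|Q \;\Big|\; (\nu p)P \;\Big|\; {!a(x).P} \;\Big|\; [a=b]P,$$

where $I$ is finite and nonempty. A prefix has *kind* $\mathsf{in}$, $\mathsf{out}$ or $\tau$. The first two kinds are the *polarities*. We identify processes up to α-conversion and the abelian monoid laws for $|$.

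**Definition 1.1 (Calculi).** A *choice discipline* is a family $\mathcal S$ of subsets of $\{\mathsf{in},\mathsf{out},\tau\}$ that is closed under subsets. A *calculus* is specified by a choice discipline and by a selection among restriction, replication and matching. It always contains $\mathbf 0$, prefixing and parallel composition. It allows a sum of two or more summands when the set of kinds of its guards belongs to $\mathcal S$.

This covers absence of choice, input-guarded choice, separate choice and mixed choice, with or without silent summands. All results remain true if replication is allowed on arbitrary processes, or if $\tau$ is allowed only inside proper sums.

We use the standard early transition system [13], with labels $ab$, $\bar ab$, $\bar a(p)$ and $\tau$. We write $\Rightarrow$ for the reflexive and transitive closure of $\xrightarrow{\tau}$. The weak transition $\overset{\mu}{\Rightarrow}$ is $\Rightarrow\xrightarrow{\mu}\Rightarrow$ if $\mu$ is visible, and is $\Rightarrow$ if $\mu=\tau$.

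**Definition 1.2.** *Weak bisimilarity*, $\approx$, is the largest symmetric relation such that $P\approx Q$ and $P\xrightarrow{\mu}P'$ imply $Q\overset{\mu}{\Rightarrow}Q'$ for some $Q'\approx P'$. As usual, names bound in $\mu$ are fresh. *Ground weak bisimilarity*, $\approx_g$, is defined in the same way, except that an input need be answered only when the received name is fresh for $P$ and $Q$.

Clearly ${\approx}\subseteq{\approx_g}$. The equivalence $\approx$ is preserved by injective renamings, parallel composition, restriction and output prefix [13].

**Lemma 1.3.** *If $P\Rightarrow P'\approx Q$ and $Q\Rightarrow Q'\approx P$, then $P\approx Q$.*

*Proof.* A challenge of $P$ is answered by moving $Q$ to $Q'$ and then using $Q'\approx P$. Challenges of $Q$ are symmetric. ∎

Fix a name $o$. We abbreviate $\bar ao.P$ to $\bar a.P$, and $a(x).P$ to $a.P$ when $x$ is not free in $P$. Trailing occurrences of $\mathbf 0$ are omitted. A process whose visible prefixes all have these forms, and in which $o$ is free, is called *pure*. Pure processes behave as CCS terms, so we omit the objects from their labels. On them, the ground, early and late versions of a bisimilarity agree.

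We shall prove equivalences between pure processes for the following very fine relation [3, 4].

**Definition 1.4.** *Divergence-preserving branching bisimilarity*, $\approx_\Delta$, is the union of all symmetric relations $\mathcal R$ on pure processes such that $P\mathcal RQ$ implies:

1. if $P\xrightarrow{\mu}P'$, then either $\mu=\tau$ and $P'\mathcal RQ$, or $Q\Rightarrow Q''\xrightarrow{\mu}Q'$ with $P\mathcal RQ''$ and $P'\mathcal RQ'$;
2. if $P=P_0\xrightarrow{\tau}P_1\xrightarrow{\tau}\cdots$ is infinite, then $Q\xrightarrow{\tau}\Rightarrow Q'$ with $P_i\mathcal RQ'$ for some $i$.

## 2. Counterexamples to Substitution Closure

In this section, distinct letters denote distinct names and $\sigma$ is the substitution $\{a/b\}$. All failures of congruence are witnessed by the context

$$K \;=\; \bar ka \;|\; k(b).[\,\cdot\,] \qquad (k \text{ fresh}),$$

which belongs to every calculus. The only transition of $K[P]$ that is not a visible action on $k$ is $K[P]\xrightarrow{\tau}P\sigma$.

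### 2.1. Restriction

For $x,y\in\{p,q\}$, define

$$T(x,y)=(\nu u,v,p,q,r)\big(\;a.(\bar u|\bar p)\;\big|\;v.a.(\bar u|\bar q)\;\big|\;\bar b.(\bar v|x.\bar r)\;\big|\;u.\bar b.(\bar v|y.\bar r)\;\big|\;r.\bar c\;\big).$$

Let $P_\nu=T(p,q)$ and $Q_\nu=T(q,p)$. These processes use no sum, replication, matching or $\tau$ prefix. They belong to the calculus studied in [6].

From left to right, we call the five prefixes on free names $A_1,A_2,B_1,B_2,C$. We group the first four into two *pairs*:

$$\{A_1,B_1\},\ \{A_2,B_2\}\ \text{ for } P_\nu, \qquad\qquad \{A_1,B_2\},\ \{A_2,B_1\}\ \text{ for } Q_\nu .$$

In each pair, one prefix releases a message on $p$ or $q$, and the other releases its receiver.

Let $F$ be a set of these five prefixes. A prefix outside $F$ is *ready at $F$* in the following cases:

- $A_1$ and $B_1$ are always ready;
- $A_2$ is ready if $F$ contains $B_1$ or $B_2$;
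- $B_2$ is ready if $F$ contains $A_1$ or $A_2$;
- $C$ is ready if $F$ includes a pair.

**Lemma 2.1.** *Consider a run of $P_\nu$ or $Q_\nu$, and let $F$ be the set of prefixes among the five that it has fired. Every one of the five that is unguarded at the end of the run is ready at $F$. Moreover, the run can be extended by silent steps so that all prefixes ready at $F$ are unguarded.*

*Proof.* The first claim is read off the term. For the second, note that all silent steps are communications on restricted names, and so leave $F$ unchanged. Extend the run until none is possible. Each restricted name has exactly one input prefix. Thus every such input that has been unguarded, and for which a message has been released, has now fired.

If $F$ contains some $B_i$, the input on $v$ has fired. If $F$ contains some $A_i$, the input on $u$ has fired. If $F$ includes a pair, the corresponding input on $p$ or $q$ has fired, and hence so has the input on $r$. ∎

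**Lemma 2.2.** *We have $P_\nu\approx_\Delta Q_\nu$. The sequence $\bar c\,a$ is a weak trace of $P_\nu\sigma$, but not of $Q_\nu\sigma$.*

*Proof.* To each of the two processes associate a transition system without silent steps. Its nodes are the sets reachable from $\emptyset$ by adding ready prefixes one at a time, and its labels are $a,\bar b,\bar c$. To describe these systems, put

$$V=a\,|\,\bar b\,|\,\bar c, \qquad W=a.(\bar b|\bar c)+\bar b.(a|\bar c).$$

In both systems, the nodes with two elements are $\{A_1,B_1\}$, $\{A_1,B_2\}$ and $\{A_2,B_1\}$. At each of them, the remaining $A$-prefix and the remaining $B$-prefix are ready. Any three of $A_1,A_2,B_1,B_2$ include a pair. Hence a two-element node is strongly bisimilar to $V$ if it is a pair, and to $W$ otherwise:

| | $\{A_1,B_1\}$ | $\{A_1,B_2\}$ | $\{A_2,B_1\}$ |
|---|---|---|---|
| $P_\nu$ | $V$ | $W$ | $W$ |
| $Q_\nu$ | $W$ | $V$ | $V$ |

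The successors of $\{A_1\}$ are the first two of these nodes. The successors of $\{B_1\}$ are the first and the third. So in both systems $\emptyset$ is strongly bisimilar to

$$a.(\bar b.V+\bar b.W)+\bar b.(a.V+a.W).$$

Relate a derivative of $P_\nu$ and a derivative of $Q_\nu$, in both directions, when they are reached by runs whose sets $F$ are strongly bisimilar nodes. A silent step does not change the node, and is answered by staying put. A visible step is a transition between nodes, by Lemma 2.1. The other node can match it, and by the same lemma the other process can perform the matching transition after silent steps that do not change its node. There are no infinite runs, so $P_\nu\approx_\Delta Q_\nu$.

In $P_\nu\sigma$, the prefixes $A_1$ and $B_1$ can communicate. They form a pair, so $C$ and then $A_2$ can be fired. This gives the trace $\bar c\,a$.

In $Q_\nu\sigma$, a prefix can still fire only when it is ready. Before the first visible action, $A$- and $B$-prefixes are consumed only by communicating with each other. The first such communication consumes $\{A_1,B_1\}$, which is not a pair. A second one is therefore needed before $\bar c$ can be the first visible action, and it leaves no input on $a$. ∎

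The nodes $\{A_1,B_2\}$ and $\{A_2,B_1\}$ are equivalent, and in each of them the second prefix was enabled by the first. This is a weak form of mutual desynchronisation. The erasure argument of [6] does not exclude it, because erasure discards everything guarded by a restricted name.

### 2.2. Replication

Define

$$S={!c.b.e.(\bar d\,|\,\bar b.\bar e)}\;\big|\;{!d.b.e.(\bar c\,|\,\bar b.\bar e)}\;\big|\;{!e.\bar a.c.(\bar e\,|\,a.\bar d)}\;\big|\;{!e.\bar a.d.(\bar e\,|\,a.\bar c)},$$

$$P_!=a.\bar c\;|\;\bar b.\bar e\;|\;S, \qquad\qquad Q_!=a.\bar d\;|\;\bar b.\bar e\;|\;S.$$

There is no restriction, sum, matching or $\tau$ prefix here. Replication occurs only at top level, as in [7], and only on inputs.

**Lemma 2.3.** *We have $P_!\approx_\Delta Q_!$. The action $\bar c$ is a weak trace of $P_!\sigma$, but not of $Q_!\sigma$.*

*Proof.* Write $U\Leftrightarrow U'$ when $U\Rightarrow U'$ and $U'\Rightarrow U$. We have

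$$\bar c\,|\,\bar b.\bar e\,|\,S\xrightarrow{\tau}b.e.(\bar d|\bar b.\bar e)\,|\,\bar b.\bar e\,|\,S\xrightarrow{\tau}e.(\bar d|\bar b.\bar e)\,|\,\bar e\,|\,S\xrightarrow{\tau}\bar d\,|\,\bar b.\bar e\,|\,S,$$

$$a.\bar c\,|\,\bar e\,|\,S\xrightarrow{\tau}a.\bar c\,|\,\bar a.c.(\bar e|a.\bar d)\,|\,S\xrightarrow{\tau}\bar c\,|\,c.(\bar e|a.\bar d)\,|\,S\xrightarrow{\tau}a.\bar d\,|\,\bar e\,|\,S.$$

Exchanging $c$ and $d$ leaves $S$ unchanged. Hence, for every $Z$,

$$\bar c\,|\,\bar b.\bar e\,|\,S\,|\,Z\;\Leftrightarrow\;\bar d\,|\,\bar b.\bar e\,|\,S\,|\,Z, \qquad a.\bar c\,|\,\bar e\,|\,S\,|\,Z\;\Leftrightarrow\;a.\bar d\,|\,\bar e\,|\,S\,|\,Z. \tag{1}$$

Let $\mathcal R$ consist of $\Leftrightarrow$ on pure processes, together with the pairs $(P_!|Z,\;Q_!|Z)$ and their converses, for $Z$ pure and restriction-free. We show that whenever $U\mathcal RU'$ and $U\xrightarrow{\mu}U_1$, there are transitions $U'\Rightarrow U''\xrightarrow{\mu}U_1'$ with $U\mathcal RU''$ and $U_1\mathcal RU_1'$. This gives both clauses of Definition 1.4.

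If $U\Leftrightarrow U'$, take $U''=U$ and $U'_1=U_1$. For the pair $(P_!|Z,\;Q_!|Z)$, answer with the corresponding transition of the other process. Since $a\neq b$, this transition does not consume both of the first two components.

- If it consumes neither, the derivatives are $P_!|Z'$ and $Q_!|Z'$ for some $Z'$.
- If it consumes exactly one, visibly or in a communication, the derivatives are related by (1).

The converse pairs are treated symmetrically. Thus $P_!\approx_\Delta Q_!$.

Now $P_!\sigma\xrightarrow{\tau}\bar c\,|\,\bar e\,|\,S\sigma\xrightarrow{\bar c}$. The only silent step of $Q_!\sigma$ leads to $\bar d\,|\,\bar e\,|\,S\sigma$. From there, $\bar d$ can only be turned into $a.e.(\ldots)$, and $\bar e$ only into $\bar a.c.(\ldots)$ or $\bar a.d.(\ldots)$. No other silent step is possible until both of these have happened. After that, the only silent step is the communication on $a$, which leaves no unguarded output. So $\bar c$ is never unguarded in a silent derivative of $Q_!\sigma$. ∎

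**Theorem 2.4.** *Let $L$ be a calculus with restriction or with replication. Let $\asymp$ be an equivalence on $L$ such that:*

1. *pure processes related by $\approx_\Delta$ are related by $\asymp$;*
2. *processes related by $\asymp$ have the same weak traces, at least among the traces whose inputs receive fresh names.*

*Then $\asymp$ is not a congruence on $L$.*

*Proof.* Take the pair $(P,Q)$ of Lemma 2.2 or of Lemma 2.3. Then $P\asymp Q$ by the first hypothesis. A run of $K[P]$ or $K[Q]$ without visible actions on $k$ starts with the step to $P\sigma$ or $Q\sigma$. So $K[P]$ has a weak trace that $K[Q]$ lacks, and the input in this trace, if any, can receive a fresh name. ∎

The theorem applies to weak, delay, η- and branching bisimilarity, in their ground, early and late forms, with or without preservation of divergence. It also applies to coupled similarity and to weak trace equivalence.

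The example of §2.1 separates ground from early bisimilarity in the finite sum-free calculus: $k(b).P_\nu\approx_g k(b).Q_\nu$, whereas $k(b).P_\nu\not\approx k(b).Q_\nu$. For strong bisimilarity these variants coincide [6].

### 2.3. Matching and choice

The first two cases below are classical. The third shows that separate choice, too, can break congruence, even for finite processes without restriction.

**Proposition 2.5.** *Neither $\approx$ nor $\approx_g$ is a congruence on a calculus that has matching, or whose discipline contains $\{\mathsf{in},\mathsf{out}\}$, or whose discipline contains both $\{\mathsf{in},\tau\}$ and $\{\mathsf{out},\tau\}$.*

*Proof.* In each case we give $P\approx Q$ such that $K[P]\not\approx_g K[Q]$.

With matching, take $P=[a=b]\bar c$ and $Q=\mathbf 0$. Only $K[P]$ has the weak trace $\bar c$.

With mixed choice, take $P=a|\bar b$ and $Q=a.\bar b+\bar b.a$. Then $K[P]\Rightarrow\mathbf 0$, while every silent derivative of $K[Q]$ has a visible transition.

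In the third case, let

$$E=\bar b+\tau.\bar a.\bar b.a, \qquad P=a\,|\,E, \qquad Q=a.E+\tau.(a\,|\,\bar a.\bar b.a).$$

The transitions of $P$ are those of $Q$, together with $P\xrightarrow{\bar b}a$. This last one is answered by

$$Q\xrightarrow{\tau}a\,|\,\bar a.\bar b.a\xrightarrow{\tau}\bar b.a\xrightarrow{\bar b}a .$$

So $P\approx Q$. Again $K[P]\Rightarrow\mathbf 0$. The silent derivatives of $K[Q]$ are $K[Q]$, $Q\sigma$, $a|\bar a.\bar a.a$ and $\bar a.a$, each of which has a visible transition. ∎

## 3. Arbitrary Dependence on Substitutions

One might hope to recover congruence in the finite sum-free calculus by checking a few substitutions, for instance those that identify two names. We show that no such check suffices. The idea is to use Lemma 2.2 as a test for inequality of names, and to combine tests by the usual conjunction and disjunction gadgets of bisimulation games (see [5]).

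Fix two further names $l,r$, and put

$$X\oplus Y=(\nu p)(\bar p\,|\,p.X\,|\,p.Y)\quad(p\text{ fresh}), \qquad\qquad \langle X,Y\rangle=\bar l.X\oplus\bar r.Y .$$

The process $X\oplus Y$ has exactly two transitions. Both are silent, and they lead to processes strongly bisimilar to $X$ and to $Y$.

**Lemma 3.1.**

1. *$\bar l.X\approx\bar l.Y$ iff $X\approx Y$, and likewise for $\bar r$.*
2. *If $X_1,X_2,Y_1,Y_2$ have no silent transitions, then $X_1\oplus X_2\approx Y_1\oplus Y_2$ iff $\{X_1,X_2\}$ and $\{Y_1,Y_2\}$ represent the same set of $\approx$-classes.*

*Proof.* The implications from right to left are immediate. The converse in (1) follows from Lemma 1.3.

For the converse in (2), the move to $X_i$ is answered either by a move to some $Y_j$ or by staying put. In the latter case $X_i\approx Y_1\oplus Y_2$. Since $X_i$ has no silent transition, this forces $X_i\approx Y_1$. In both cases $X_i$ is equivalent to some $Y_j$. The other inclusion is symmetric. ∎

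**Lemma 3.2.** *For all $P_1,P_2,Q_1,Q_2$:*

1. *$\langle P_1,P_2\rangle\approx\langle Q_1,Q_2\rangle$ iff $P_1\approx Q_1$ and $P_2\approx Q_2$;*
2. *$\bar l.\langle P_1,P_2\rangle\oplus\bar l.\langle Q_1,Q_2\rangle\;\approx\;\bar l.\langle P_1,Q_2\rangle\oplus\bar l.\langle Q_1,P_2\rangle$ iff $P_1\approx Q_1$ or $P_2\approx Q_2$.*

*Proof.* Part (1) follows from Lemma 3.1, since $l\ne r$. In part (2), either equivalence makes the two sets of classes equal. Conversely, if these sets are equal, then $\langle P_1,P_2\rangle$ is equivalent to $\langle P_1,Q_2\rangle$ or to $\langle Q_1,P_2\rangle$, and part (1) applies. ∎

**Theorem 3.3.** *Let $A$ be a finite nonempty set of names, and let $\Phi$ be any set of equivalence relations on $A$. There are processes $P,Q$ without sum, replication or matching, with free names in $A$, such that for every substitution $\theta$,*

$$P\theta\approx Q\theta \quad\text{iff}\quad \{(a,b)\in A^2 : \theta a=\theta b\}\in\Phi .$$

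*Proof.* Choose the auxiliary names $o,c,l,r$ outside $A$. Consider first substitutions that fix these four names and map no name of $A$ to them. Say that a pair $(X,Y)$ *expresses* the condition $X\theta\approx Y\theta$ on such substitutions.

For distinct $a,b\in A$, the pair $(\bar a,\bar b)$ expresses $\theta a=\theta b$. By Lemma 2.2 and renaming, $(P_\nu,Q_\nu)$ expresses $\theta a\ne\theta b$. The pairs $(\mathbf 0,\mathbf 0)$ and $(\mathbf 0,\bar l)$ express truth and falsity. By Lemma 3.2, expressible conditions are closed under conjunction and disjunction. Writing membership in $\Phi$ in disjunctive normal form, we obtain a pair $(X,Y)$ that expresses it.

Now choose $a\in A$ and define

$$H[Z]=(\nu o,c,l,r)\;\bar ao.\bar ac.\bar al.\bar ar.Z .$$

This process performs four bound outputs, with no silent step before or between them, and becomes $Z$. By Lemma 1.3, $H[Z]\approx H[Z']$ iff $Z\approx Z'$. Take $P=H[X]$ and $Q=H[Y]$. The auxiliary names are now bound, so by α-conversion every substitution has the form considered above. ∎

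For example, for each $n\ge2$ there are two processes with $n$ free names that remain bisimilar under every substitution except those that identify all $n$ names.

## 4. Unique Decomposition of Finite Processes

In this section and the next, we fix a calculus without restriction, replication or matching. Every process is then a parallel composition of sums, which we call its *components*.

Unique decomposition goes back to Milner and Moller [12]. It has been given an order-theoretic treatment [10], and proved for weak bisimilarity in [9] and, for the finite π-calculus, in [8]. We need a version in which the primes lie in the chosen subcalculus and come with an additive rank. We prove it directly, by an argument in the style of those works.

The *size* $\#P$ is the number of prefixes in $P$. Every transition decreases it. The *depth* is defined by

$$d(\mathbf 0)=0,\qquad d(P|Q)=d(P)+d(Q),\qquad d\Big(\sum_i\pi_i.P_i\Big)=\max_i\,\big(\varepsilon_i+d(P_i)\big),$$

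where $\varepsilon_i=0$ if $\pi_i=\tau$, and $\varepsilon_i=1$ otherwise. Substitutions preserve depth. No transition increases it, a visible transition lowers it by at least $1$, and a communication lowers it by at least $2$.

If $d(P)>0$, following maximising summands gives a visible weak transition that lowers the depth by exactly $1$. So $d(P)$ is the greatest length of a weak trace of $P$. In particular, $d$ is invariant under $\approx$, and $d(P)=0$ iff $P\approx\mathbf 0$.

The $\approx$-classes form a commutative monoid under parallel composition. We write it multiplicatively, with unit $1$. Weak transitions are well defined on classes.

Write $y\le x$ if a sequence of weak transitions leads from $x$ to $y$, and $y<x$ if moreover $y\ne x$. A chain $x>x_1>\dots>x_n$ gives a run of at least $n$ transitions from any $P\in x$, so $n\le\#P$. Hence $\le$ is a partial order, and we can define the *rank* $h(x)$ as the greatest such $n$.

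**Lemma 4.1.**

1. *If $x'\le x$, then $x'y\le xy$. If $y\neq1$, then $x<xy$.*
2. *If $z\le xy$, then $z=x'y'$ for some $x'\le x$ and $y'\le y$.*
3. *$h(xy)\le h(x)+h(y)$.*

*Proof.* For (1), a run of a process is also a run in any parallel context. Every process can be run to $\mathbf 0$, and $d(x)<d(xy)$ when $y\neq1$.

For (2), a run of $P|Q$ projects onto runs of $P$ and of $Q$, a communication between them being split into an input and an output.

For (3), apply (2) repeatedly along a descending chain. At each link, at least one of the two factors strictly decreases. ∎

A class $p\ne1$ is *prime* if $p=xy$ implies $x=1$ or $y=1$. A *decomposition* of $x$ is a finite multiset $D$ of primes with product $x$. We write multisets additively, and $D(p)$ for the multiplicity of $p$. Decompositions exist, by induction on depth. The *weight* of $D$ is $\sum_pD(p)\,h(p)$. By Lemma 4.1, it is at least $h(x)$.

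**Proposition 4.2.** *Every class $z$ has exactly one decomposition, and its weight is $h(z)$. Consequently the monoid is cancellative, and $h(xy)=h(x)+h(y)$.*

*Proof.* We use induction on $n=h(z)$, so the statement holds for all classes below $z$. It is clear if $z$ is $1$ or prime. Otherwise, every decomposition of $z$ has at least two factors, and each factor is below $z$.

For a prime $p<z$, let $\mathrm{Low}(p)$ be the set of decompositions of the classes $p'<p$ with $h(p')=h(p)-1$. This set is nonempty. Its members have weight $h(p)-1$, and so contain only primes of rank less than $h(p)$.

Let $D$ be a decomposition of $z$. A *step of $D$ at $p$*, for $p$ in $D$, is a multiset $D-p+J$ with $J\in\mathrm{Low}(p)$. It has weight one less than $D$, and its product is $\le z$. We make two observations.

- If $D$ has weight $n$, the product of a step has rank at most $n-1$. It is therefore below $z$.
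- If $D$ has weight greater than $n$, every step is a decomposition of $z$. Otherwise its product would be below $z$ and, by induction, would have rank at least $n$.

*First claim: $z$ has at most one decomposition of weight $n$.*

Let $D$ and $E=q_1+\dots+q_m$ be two such decompositions. Let $D'$ be a step of $D$, with product $y<z$. By Lemma 4.1, $y=y_1\cdots y_m$ with $y_i\le q_i$. By induction, $D'$ is the sum of the decompositions of the $y_i$, and $\sum_i h(y_i)=n-1$. So exactly one $y_i$ differs from $q_i$, and its rank is $h(q_i)-1$. Thus $D'$ is a step of $E$. By symmetry, $D$ and $E$ have the same steps.

Let $p$ have maximal rank among the primes of $D+E$, and suppose that it occurs in $D$. No step creates a copy of $p$. Since $D$ has at least two factors, some step of $D$ still contains $p$. Hence $p$ also occurs in $E$.

Among the steps of $D$, the multiplicity of $p$ is least exactly for the steps at $p$. The same is true of $E$. Therefore

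$$\{D-p+J : J\in\mathrm{Low}(p)\}=\{E-p+J : J\in\mathrm{Low}(p)\}.$$

So $\mathrm{Low}(p)$ is closed under translation by the integer vectors $D-E$ and $E-D$. As it is a nonempty set of nonnegative vectors, $D=E$.

*Second claim: $z$ has no decomposition of weight greater than $n$.*

Otherwise, taking steps, we find a decomposition $D$ of weight $n+1$. Its steps are decompositions of $z$ of weight $n$, so they all coincide by the first claim.

Suppose that $D$ contains distinct primes $p,q$, with $h(p)\ge h(q)$. A step at $p$ lowers the multiplicity of $p$, whereas a step at $q$ does not, which is impossible. So $D$ consists of $m\geq2$ copies of one prime $p$, and

$$z=p^m=p^{m-1}p' \qquad\text{with } p'<p \text{ and } h(p')=h(p)-1 .$$

Comparing depths gives $d(p')=d(p)$. Hence $p\Rightarrow p'$.

We show that $p\overset{\mu}{\Rightarrow}u$ with $u\ne p$ implies $p'\overset{\mu}{\Rightarrow}u$. Put $y=p^{m-1}u$. It has a decomposition of weight at most $n$, formed of $m-1$ copies of $p$ and the decomposition of $u$. The latter does not contain $p$, since $u<p$.

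- If $y=z$, this decomposition has weight exactly $n$, and the first claim gives $u=p'$. By depth $\mu=\tau$, and indeed $p'\Rightarrow u$.
- If $y<z$, this is the unique decomposition of $y$. Realise $z\overset{\mu}{\Rightarrow}y$ in a parallel composition of $m-1$ members of $p$ and one member of $p'$. This gives $y=y_1\cdots y_{m-1}u'$ with $y_i\le p$ and $u'\le p'$. Counting copies of $p$ forces $y_i=p$ for all $i$, and then $u'=u$. The first $m-1$ processes have lost no depth, so they took part in no visible action and no communication. Hence $p'\overset{\mu}{\Rightarrow}u$.

It follows that ${\approx}\cup(p\times p')\cup(p'\times p)$ is a weak bisimulation. Indeed, a transition that stays within $p$ is silent, and is answered by staying put. The other transitions from $p$ have just been treated. Transitions from $p'$ are answered using $p\Rightarrow p'$. So $p=p'$, a contradiction.

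The two claims prove the statement for $z$. The consequences follow because the decomposition of a product is the sum of the decompositions of its factors. ∎

## 5. Congruence and the Classification

We now also assume that the choice discipline does not contain $\{\mathsf{in},\mathsf{out}\}$, and that it does not contain $\{\rho,\tau\}$ for some polarity $\rho$. Every sum is then of one of two types. It is *rigid* if all its guards have polarity $\rho$, and *soft* if none has. We write $P=P_{\mathrm r}\,|\,P_{\mathrm s}$, where $P_{\mathrm r}$ collects the rigid components of $P$ and $P_{\mathrm s}$ the soft ones.

### 5.1. Separating the two polarities

A sum $N$ is *reduced* if it has no summand $\tau.P$ with $P\approx N$. A process is reduced if all its components are. A process that is not reduced has a silent transition to an equivalent process of smaller size. So every process silently reaches an equivalent reduced process.

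A class $x$ is *rigid* if $x\Rightarrow y$ implies $y=x$, and all visible weak transitions of $x$ have polarity $\rho$. The class of $P_{\mathrm r}$ is always rigid. By cancellation, every factor of a rigid class is rigid.

**Lemma 5.1.** *The class of a reduced soft sum has no rigid prime factor.*

*Proof.* Let $p$ be a rigid prime. Among the weak transitions $p\overset{\beta}{\Rightarrow}p'$ with $\beta$ visible and $d(p')=d(p)-1$, choose one with $h(p')$ maximal. The action $\beta$ has polarity $\rho$. We claim that there are no classes $w,v$ such that

$$pw\Rightarrow v\overset{\beta}{\Rightarrow}p'w \qquad\text{and}\qquad v\ne pw. \tag{2}$$

Suppose otherwise, and take $w$ of least rank. Realise (2) by a run of $P|W$, with $P\in p$ and $W\in w$. The run loses exactly one unit of depth, so it contains no communication. Since $p$ is rigid, $v=pw_1$ for some $w_1$ with $w\Rightarrow w_1$ and $w_1\ne w$. There are two cases.

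- *The action $\beta$ is performed on the side of $P$.* Then $p\overset{\beta}{\Rightarrow}p''$ and $w_1\Rightarrow w_2$, where $p''w_2=p'w$ and $d(p'')=d(p)-1$. We have $h(w_2)<h(w)$, so additivity gives $h(p'')>h(p')$. This contradicts the choice of $p'$.
- *The action $\beta$ is performed on the side of $W$.* Then $P$ stays in the class $p$, and $w_1\overset{\beta}{\Rightarrow}w_2$ with $pw_2=p'w$. The prime $p$ is not a factor of $p'$, by depth. So $w=pw_0$ and $w_2=p'w_0$ for some $w_0$. Now $pw_0\Rightarrow w_1\overset{\beta}{\Rightarrow}p'w_0$ and $w_1\ne pw_0$. This contradicts the minimality of $w$.

The claim is proved. Suppose now that a reduced soft sum $N$ has class $pw$. Then $N$ has a weak $\beta$-transition to a member of $p'w$. No guard of $N$ has polarity $\rho$, so this transition starts by firing a summand $\tau.N_1$. As $N$ is reduced, the class $v$ of $N_1$ differs from $pw$. This is an instance of (2), which is impossible. ∎

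**Lemma 5.2 (Separation).** *If $P$ and $Q$ are reduced and $P\approx Q$, then $P_{\mathrm r}\approx Q_{\mathrm r}$ and $P_{\mathrm s}\approx Q_{\mathrm s}$.*

*Proof.* All prime factors of the class of $P_{\mathrm r}$ are rigid. By Lemma 5.1 and Proposition 4.2, no prime factor of the class of $P_{\mathrm s}$ is rigid. The same holds for $Q$. So the classes of $P_{\mathrm r}$ and $Q_{\mathrm r}$ are both the product of the rigid primes in the common decomposition. Those of $P_{\mathrm s}$ and $Q_{\mathrm s}$ are both the product of the remaining primes. ∎

For visible actions $\alpha,\beta$ of opposite polarities, write $Q\overset{\alpha\parallel\beta}{\Longrightarrow}Q'$ if

$$Q\Rightarrow Q_1|Q_2,\qquad Q_1\xrightarrow{\alpha}Q_1',\qquad Q_2\xrightarrow{\beta}Q_2',\qquad Q_1'|Q_2'\Rightarrow Q'.$$

The next lemma says that $\approx$ preserves such simultaneous transitions.

**Lemma 5.3.** *Let $\alpha,\beta$ be visible actions of opposite polarities. If $Q\approx Y|Z$, $Y\overset{\alpha}{\Rightarrow}Y'$ and $Z\overset{\beta}{\Rightarrow}Z'$, then $Q\overset{\alpha\parallel\beta}{\Longrightarrow}Q'$ for some $Q'\approx Y'|Z'$.*

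*Proof.* By symmetry, assume that $\beta$ has polarity $\rho$. We use induction on $\#Y+\#Z$.

If $Y$ is not reduced, replace it by an equivalent process of smaller size and apply the induction hypothesis. If the transition $Y\overset{\alpha}{\Rightarrow}Y'$ starts with a silent step $Y\xrightarrow{\tau}Y_0$, then $Q\Rightarrow Q_0\approx Y_0|Z$, and we apply the induction hypothesis to $Q_0$, $Y_0$ and $Z$. The same two reductions apply to $Z$.

In the remaining case, $P=Y|Z$ is reduced, and

$$Y\xrightarrow{\alpha}Y_1\Rightarrow Y', \qquad Z\xrightarrow{\beta}Z_1\Rightarrow Z'.$$

The action $\alpha$ comes from a soft component, and $\beta$ from a rigid one. Hence $P_{\mathrm s}\xrightarrow{\alpha}U$ and $P_{\mathrm r}\xrightarrow{\beta}V$, with $U|V=Y_1|Z_1$.

Choose a reduced $R$ with $Q\Rightarrow R\approx Q$. By Lemma 5.2,

$$R_{\mathrm s}\overset{\alpha}{\Rightarrow}U'\approx U, \qquad R_{\mathrm r}\overset{\beta}{\Rightarrow}V'\approx V.$$

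These two weak transitions take place in disjoint parts of $R$. Therefore $Q\overset{\alpha\parallel\beta}{\Longrightarrow}U'|V'\approx Y_1|Z_1$. Finally, $Y_1|Z_1\Rightarrow Y'|Z'$ is answered by further silent steps of $U'|V'$. ∎

### 5.2. Congruence

**Theorem 5.4.** *Under the hypotheses of this section, $P\approx Q$ implies $P\theta\approx Q\theta$ for every substitution $\theta$.*

*Proof.* We show that $\{(P\theta,Q\theta) : P\approx Q,\ \theta\text{ a substitution}\}$ is a weak bisimulation. Note that $R\xrightarrow{\mu}R'$ always implies $R\theta\xrightarrow{\mu\theta}R'\theta$. Consider a transition of $P\theta$.

Suppose that it fires a single summand. If it is an input, redefine $\theta$ at a name fresh for $P$ and $Q$, so that this name is mapped to the received name. This changes neither $P\theta$ nor $Q\theta$. The transition is now the image under $\theta$ of a transition $P\xrightarrow{\mu}P'$. We have $Q\overset{\mu}{\Rightarrow}Q'\approx P'$, and so $Q\theta\overset{\mu\theta}{\Rightarrow}Q'\theta$, as required.

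Otherwise the transition is a communication. Then $P=Y|Z$, where

$$Y\xrightarrow{ac}Y', \qquad Z\xrightarrow{\bar bc}Z', \qquad \theta a=\theta b,$$

and the target is $(Y'|Z')\theta$. By Lemma 5.3, $Q\overset{ac\,\parallel\,\bar bc}{\Longrightarrow}Q'\approx Y'|Z'$. Under $\theta$, the two simultaneous actions combine into one communication. Hence $Q\theta\Rightarrow Q'\theta$. ∎

**Corollary 5.5.** *Under the same hypotheses, $\approx$ is a congruence and coincides with $\approx_g$.*

*Proof.* The relation $\approx$ is preserved by parallel composition. By Theorem 5.4, replacing the continuation of any summand by an equivalent process, also under an input, gives an equivalent sum. So $\approx$ is a congruence.

We show that $P\approx_gQ$ implies $P\approx Q$, by induction on $\#P+\#Q$. Every ground challenge has an answer leading to a pair of smaller total size, which is in $\approx$ by induction. It remains to answer inputs of arbitrary names.

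Such an input has the form $P\xrightarrow{ab}P'\{b/x\}$, where $P\xrightarrow{ax}P'$ and $x$ is fresh. We have just seen that $Q\overset{ax}{\Rightarrow}Q'\approx P'$. Hence $Q\overset{ab}{\Rightarrow}Q'\{b/x\}$, and $Q'\{b/x\}\approx P'\{b/x\}$ by Theorem 5.4. Challenges of $Q$ are symmetric. ∎

**Theorem 5.6 (Classification).** *For a calculus $L$ with choice discipline $\mathcal S$, the following are equivalent:*

1. *$\approx$ is a congruence on $L$;*
2. *$\approx_g$ is a congruence on $L$;*
3. *$L$ has no restriction, replication or matching, $\{\mathsf{in},\mathsf{out}\}\notin\mathcal S$, and at least one of $\{\mathsf{in},\tau\}$ and $\{\mathsf{out},\tau\}$ is not in $\mathcal S$.*

*When these conditions hold, $\approx$ and $\approx_g$ coincide and are closed under substitution.*

*Proof.* If (3) holds, apply Theorem 5.4 and Corollary 5.5. If it fails, then (1) and (2) fail by Theorem 2.4 or Proposition 2.5. ∎

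## 6. Conclusion

Among the calculi of Definition 1.1, exactly two are maximal with the property that weak bisimilarity is a congruence. Both are finite and have neither restriction nor matching. One allows sums of outputs, and sums of inputs and silent prefixes. The other is its dual.

For sum-free calculi without matching, the boundary is especially simple: congruence holds exactly when both restriction and replication are absent. Once either is present, a weak equivalence in the range of Theorem 2.4 cannot be a congruence. Constraining the output prefix, as the asynchronous calculus does, is therefore essential to the known congruence results for weak bisimilarity with either operator.

Our positive result is specific to weak bisimilarity; we have not classified the finite restriction-free calculi for the other equivalences. We also leave open whether a type discipline can restore congruence in the presence of restriction. The example of §2.1 relies on restricted names with two senders, so linear use of restricted names is a natural first case to examine.
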